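# Gravitational waves from thermal scalar leptoquarks: complete leading order and a low-frequency sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic gravitational wave background emitted by superheavy scalar leptoquarks in thermal equilibrium, with the color triplet of the SU(5) grand unified theory as an example. The existing estimate keeps only graviton bremsstrahlung in decays, while complete thermal rates are available only for massless particles. We derive the complete leading-order rate for any ratio of mass to temperature, including Yukawa and gauge interactions, quantum statistics, and Debye screening. At the published benchmark points with mass comparable to or below the reheating temperature, the Yukawa channels alone exceed the decay-only peak by factors of 13 to $4\times10^3$. At low frequencies, we show for an arbitrary Boltzmann collision operator that the frequency integral of the emissivity is fixed by the pressure. Leptoquark decays therefore redistribute the soft strain power without increasing it, and the spectrum relevant to resonant cavities obeys a coupling-independent bound.

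## I. Introduction

Since their first direct observation [1], gravitational waves (GWs) have become a tool for testing physics beyond the standard model (SM). A heavy particle in the early Universe can radiate a graviton when it decays [2,3], contributing to a stochastic GW background (SGWB). This has been studied for inflatons [3,4], right-handed neutrinos [5], and the heavy states of axion models [6].

Wang, Tong, and Yu [7] recently applied this mechanism to the scalar leptoquarks of the SU(5) grand unified theory (GUT). They found that proton decay requires masses above about $10^{13}$ GeV and that the leptoquarks stay close to equilibrium. Multiplying the number density by the rest-frame bremsstrahlung rate, they obtained spectra that peak near 10 GHz, with tails within the projected reach of resonant cavities [8] at 20–100 MHz.

In equilibrium, however, the decay is one of five processes of the same order. For massless particles, thermal emission is known at complete leading order in the SM [9,10] and in general gauge theories [11], and its calculation has been automated [12]. These results do not apply at temperatures comparable to the mass, where the decay signal is produced.

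The low-frequency tail is also modified by the plasma. Drewes et al. [13] bounded it in an approximation that resums particle widths but omits vertex corrections. Blas et al. [14] showed, using a damping time for the decay products, that its linear slope becomes cubic. Mukhopadhyay [15] derived a unitarity bound for independent collisions.

In this work, we obtain two results that, to our knowledge, are new. The first is the complete leading-order emission rate of a massive charged scalar, Eq. (17), which connects the decay and massless regimes. The second is the sum rule (31), which holds for the full collision operator and comes with a sharp upper bound on the emission.

Section II specifies the model, and Sec. III derives the amplitudes. The thermal rate is computed in Sec. IV and the spectrum in Sec. V. Section VI treats low frequencies, and Sec. VII concludes.

## II. The SU(5) Setup

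We adopt the model of Ref. [7]. The $\mathbf 5_{\rm H}$ multiplet contains the leptoquark $\Delta(\mathbf 3,\mathbf 1,-1/3)$ of mass $m$. As in that work, the plasma consists of $\Delta$, $\bar\Delta$, and massless SM particles, with vanishing chemical potentials. The relevant terms are

$$
\mathcal L\supset |D_\mu\Delta|^2-m^2|\Delta|^2-\Big(\sum_r\lambda_r\,\Delta_r\psi_r\psi_r'+{\rm H.c.}\Big)-\frac{h_{\mu\nu}T^{\mu\nu}}{M_{\rm Pl}} . \tag{1}
$$

Here, $M_{\rm Pl}=2.435\times10^{18}$ GeV, and $r$ runs over channels, flavors, and colors. $\Delta_r$ is a component of $\Delta$ or $\Delta^*$, and $\psi_r,\psi'_r$ are distinct Weyl fermions.

Only two combinations of couplings will appear:

$$
\lambda_\Delta^2\equiv\sum_r|\lambda_r|^2=\frac{48\pi\Gamma_\Delta}{m},\qquad 
g_\Delta^2\equiv\sum_A g_A^2\,{\rm Tr}(T^AT^A)=4g_3^2+\frac{g_Y^2}{3}, \tag{2}
$$

where $\Gamma_\Delta$ is the width of one color component. In terms of the Yukawa matrices of Ref. [7],

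$$
\lambda_\Delta^2=\sum_{ij}\left(36|Y^{10}_{ij}+Y^{10}_{ji}|^2+6|Y^5_{ij}|^2\right)\simeq \frac{9y_t^2v^2}{v_5^2},
$$

with $y_t=0.4454$ and $v=246.22$ GeV. The three benchmark points (BPs) have $m=1.15\times10^{13}$, $1.41\times10^{14}$, and $1.42\times10^{15}$ GeV, with $v_5=164.75$, $106.43$, and $148.58$ GeV. These give $\lambda_\Delta^2=3.99$, $9.56$, and $4.90$.

A free massive particle cannot emit an on-shell graviton. The leading processes therefore attach a graviton $h$ to one cubic vertex, and quartic couplings enter only at higher order. Up to charge conjugation, the kinematically allowed processes are

$$
\Delta\to ff'h,\qquad \Delta\bar f\to f'h,\qquad ff'\to\Delta h,\qquad \Delta\bar\Delta\to Vh,\qquad \Delta V\to\Delta h,
$$

where $V$ is a gluon or a hypercharge boson.

## III. Graviton Emission Amplitudes

Let the graviton have momentum $k^\mu=\omega(1,0,0,1)$ and polarization tensor $\epsilon^\mu\epsilon^\nu$, with $\epsilon^2=\epsilon\cdot k=0$. We write $a_i=p_i\cdot k$. The tree amplitudes are known [3,4,16,17], and we derive them in a form suited to crossing.

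For $\Delta(p)\to f(p_1)f'(p_2)h$, choose $\epsilon\cdot p=0$, so that $e\equiv\epsilon\cdot p_1=-\epsilon\cdot p_2$. The contact diagram and the emission from $\Delta$ then vanish. Up to a phase, the two fermion diagrams give

$$
\mathcal A=\frac{\lambda_r}{M_{\rm Pl}}\,e\Big(\frac1{a_1}+\frac1{a_2}\Big)\,\bar u(p_1)\Big[e+\tfrac12(\gamma\cdot\epsilon)(\gamma\cdot k)\Big]P_{\rm L/R}\,v(p_2). \tag{3}
$$

Define $Q=p_1+p_2$ and $a=a_1+a_2=(m^2-Q^2)/2$. The vector $U=a_2p_1-a_1p_2$ is orthogonal to $k$, so $|\epsilon\cdot U|^2=-U^2/2$. This gives $|e|^2=a_1a_2Q^2/(2a^2)$. Summed over all helicities, the squared spinor bilinear is

$$
2|e|^2Q^2+4|e|^2a+2a_1a_2=|e|^2\,\frac{Q^4+m^4}{Q^2}. \tag{4}
$$

Therefore, with $u=1-Q^2/m^2$,

$$
\sum|\mathcal A_{\rm Y}|^2=\frac{\lambda_\Delta^2m^2}{M_{\rm Pl}^2}\,|F(u)|,\qquad F(u)\equiv u-3+\frac4u-\frac2{u^2}. \tag{5}
$$

By crossing, this covers the decay ($0<u<1$), the scattering ($u>1$), and the radiative inverse decay ($u<0$). The absolute value accounts for the sign from crossing a fermion.

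For a decay at rest, Eq. (5) yields

$$
\omega\frac{d\Gamma_h}{d\omega}=\frac{\Gamma_\Delta m^2}{8\pi^2M_{\rm Pl}^2}(1-2y)(1-2y+2y^2),\qquad y=\frac\omega m . \tag{6}
$$

Its soft limit is the classical value $G_{\rm N}m^2/\pi$ per decay [2,14]. The coefficients printed in Ref. [7] are three times smaller, as they would be for a color average. We use Eq. (6) in every comparison below.

For $\Delta(p_1)\bar\Delta(p_2)\to Vh$, we work in the center-of-mass frame, with $\epsilon$ and the gauge polarization $\xi$ both transverse. Set $e=\epsilon\cdot p_1$ and $w=\xi\cdot p_1$. In units of $-2g_AT^Ae/M_{\rm Pl}$, the two scalar exchanges give $ew/a_1$ and $ew/a_2$, the contact diagram gives $2\epsilon\cdot\xi$, and the gauge exchange gives $-\epsilon\cdot\xi$. Hence

$$
\mathcal A=-\frac{2g_AT^A e}{M_{\rm Pl}}\Big(\frac{2ew}{D}+\epsilon\cdot\xi\Big),\qquad D\equiv\frac{2a_1a_2}{a_1+a_2}=m^2+p_{1\perp}^2 . \tag{7}
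$$

Each graviton helicity has $|e|^2=p_{1\perp}^2/2$. The squared bracket, summed over $\xi$, is $1-2m^2/D+2m^4/D^2$. The same function $F$ thus appears:

$$
\sum|\mathcal A_{\rm G}|^2=\frac{4g_\Delta^2m^2}{M_{\rm Pl}^2}\,F\Big(\frac{D}{m^2}\Big). \tag{8}
$$

Replacing $p_2\to-p_2$ gives $\Delta V\to\Delta h$. For $m\to0$ and the couplings of the Higgs doublet, Eqs. (5) and (8) reproduce the scalar terms in Eqs. (2.43)–(2.46) of Ref. [10], including their normalization.

## IV. Emission Rate in the Thermal Plasma

Following Ref. [11], we define the dimensionless emissivity $\hat\eta$ by

$$
\dot\rho_{\rm GW}+4H\rho_{\rm GW}=\frac{4T^4}{M_{\rm Pl}^2}\int\!\frac{d^3k}{(2\pi)^3}\,\hat\eta,\qquad 
\hat\eta=\frac{M_{\rm Pl}^2}{8T^4}\sum\int d\Pi\,|\mathcal A|^2\,\mathcal N . \tag{9}
$$

Here, $d\Pi$ is the invariant phase space of the three matter particles, including $(2\pi)^4\delta^{(4)}$. The factor $\mathcal N$ contains $n_{\rm B,F}$ for each incoming particle and $1\pm n_{\rm B,F}$ for each outgoing one. We use

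$$
x=\frac mT,\qquad \kappa=\frac\omega T,\qquad b=\frac{x^2}{4\kappa}.
$$

In this section, $\omega$ is large compared with the thermal masses, while $x$ is arbitrary.

Define $p^-=E-p_z$. Since the graviton has $k^-=0$ and $\mathbf k_\perp=0$, the matter particles conserve $p^-$ and $\mathbf p_\perp$ among themselves. For a particle of mass $m_c$, with $\sigma=2p\cdot k=2\omega p^-$, the azimuthally integrated measure is

$$
\frac{d^3p}{(2\pi)^32E}=\frac{d\sigma\,dE}{16\pi^2\omega},\qquad E\ge E_0=\frac{\sigma}{4\omega}+\frac{m_c^2\omega}{\sigma}.
$$

For the Yukawa channels, we apply this to the leptoquark, for which $\sigma=m^2|u|$ and $E_0/T=b|u|+\kappa/|u|$. The fermion line carries energy $q_0=E-\omega\,{\rm sgn}\,u$ and momentum $q=\sqrt{q_0^2-m^2(1-u)}$. Its phase space is $dE_1/(8\pi q)$, with $|2E_1-q_0|\le q$ for $u<1$ and $2E_1\ge q-q_0$ for $u>1$.

The fermion statistical factors are

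- $[1+n_{\rm B}(q_0)](1-n_1-n_2)$ for the decay,
- $n_{\rm B}(q_0)(1-n_1-n_2)$ for the inverse decay,
- $[1+n_{\rm B}(q_0)](n_1-n_2)$ for the scattering, counted twice because either fermion can be incoming.

The $E_1$ integrals are elementary. Including the conjugate processes, we obtain

$$
\hat\eta_{\rm Y}=\frac{\lambda_\Delta^2\kappa b^2}{32\pi^3}\int_{-\infty}^{\infty}du\,|F(u)|\int_{E_0}^\infty\frac{dE}{T}\,R, \tag{10}
$$

where

$$
R=\begin{cases}
n_{\rm B}(q_0)[1+n_{\rm B}(E)]\,L, & u<0,\\
n_{\rm B}(E)[1+n_{\rm B}(q_0)]\,L, & 0<u<1,\\
n_{\rm B}(E)[1+n_{\rm B}(q_0)]\,(q_0/q-L), & u>1,
\end{cases}
\qquad 
L=\frac{2T}{q}\ln\frac{\cosh\frac{q_0+q}{4T}}{\cosh\frac{q_0-q}{4T}} . \tag{11}
$$

The pole of $F$ at $u=0$ is harmless, because $E_0\to\infty$ there.

For a gauge channel $1+2\to c+h$, we apply the measure to $c$, so that $s=\sigma+m_c^2$. With $z=p_1^-/p_c^-$, the incoming phase space is $dz\,d\phi/(16\pi^2)$. Equations (8) and (9) give

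$$
\hat\eta_i=\frac{\nu_i\,g_\Delta^2m^2}{256\pi^3\omega T^4}\int d\sigma\int_{E_0}^\infty\! dE_c\int dz\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,F\Big(\frac D{m^2}\Big)\,n_{\rm B}(E_1)\,n_{\rm B}(E_2)\,[1+n_{\rm B}(E_c)] . \tag{12}
$$

The energies are $E_2=E_c+\omega-E_1$ and

$$
E_1=\frac{zp_c^-}{2}+\frac{m_1^2+z^2p_{c\perp}^2+r^2+2zp_{c\perp}r\cos\phi}{2zp_c^-}, \tag{13}
$$

where $p_{c\perp}^2=2p_c^-(E_c-E_0)$ and $r^2=z(1-z)s-(1-z)m_1^2-zm_2^2$.

For annihilation, $\nu_{\rm ann}=1$ and $D=z(1-z)\sigma$. For the Compton channel, with particle 1 the gauge boson, $\nu_{\rm C}=2$ and $D=(1-z)\sigma/z$. In both cases the integration region is $0<z<1$ and $D\ge m^2$.

The Compton integral diverges at small momentum transfer $-t=z\sigma$. Following the method of Ref. [18], we impose $-t>\mu^2$ with $gT\ll\mu\ll T$. As $z\to0$, we have $m^2F\to\sigma/z$, $E_1\to\omega$, and $E_2\to E_c$. The cutoff dependence is therefore

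$$
\hat\eta_{\rm C}(\mu)=-\frac{\kappa\, n_{\rm B}(\omega)}{16\pi T^2}\,2g_\Delta^2\chi\ln\mu^2+\text{finite},\qquad 
\chi\equiv\frac1T\int\!\frac{d^3p}{(2\pi)^3}\,n_{\rm B}(1+n_{\rm B}), \tag{14}
$$

with $\chi$ evaluated at mass $m$. The same quantity shifts the Debye masses of the $N_3=8$ gluons and the $N_Y=1$ hypercharge boson:

$$
m_3^2=2g_3^2T^2+g_3^2\chi,\qquad m_Y^2=\tfrac{11}{6}g_Y^2T^2+\tfrac23g_Y^2\chi . \tag{15}
$$

We denote the SM values, obtained at $\chi=0$, by $m_{j0}^2$.

For $-t<\mu^2$, a hard gauge boson converts into a graviton in the soft gauge field of the whole plasma. Let $Q$ now be the soft momentum and $\hat k=k/\omega$. The mass shell imposes $\hat k\cdot Q=0$, so $-t=q_\perp^2$. Up to a phase, the vertex from Eq. (1) becomes $(2\omega/M_{\rm Pl})(\epsilon\cdot\xi)(\epsilon\cdot Q)\,\hat k\cdot A(Q)$.

We use the light-cone sum rule of Refs. [19,20] for the thermal correlator of each gauge field,

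$$
\int\frac{dq_0}{2\pi}\,\big\langle(\hat k\cdot A)(\hat k\cdot A)\big\rangle_{q_z=q_0}=T\Big(\frac1{q_\perp^2}-\frac1{q_\perp^2+m_j^2}\Big).
$$

It remains valid with massive charges. Indeed, the integrand is $2T/q_0$ times the imaginary part of a retarded function that is analytic in the upper half plane and vanishes at infinity. Only its static value survives, and that value depends on the plasma only through $m_j$. Summing over polarizations, we find

$$
\hat\eta_{\rm soft}=\frac{\omega\, n_{\rm B}(\omega)}{4T^3}\sum_jN_j\int^{\mu}\!\frac{d^2q_\perp}{(2\pi)^2}\frac{m_j^2}{q_\perp^2+m_j^2}
\simeq\frac{\kappa\, n_{\rm B}(\omega)}{16\pi T^2}\sum_jN_jm_j^2\ln\frac{\mu^2}{m_j^2}. \tag{16}
$$

Hard processes among SM particles do not involve $\Delta$ at this order. The complete change of the emissivity due to the leptoquarks is thus $\hat\eta_\Delta=\hat\eta_{\rm Y}+\hat\eta_{\rm G}$, or explicitly

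$$
\boxed{\;\hat\eta_\Delta=\hat\eta_{\rm Y}+\hat\eta_{\rm ann}+\lim_{\mu\to0}\Big\{\hat\eta_{\rm C}(\mu)+\frac{\kappa\, n_{\rm B}(\omega)}{16\pi T^2}\sum_{j=3,Y}N_j\Big[m_j^2\ln\frac{\mu^2}{m_j^2}-m_{j0}^2\ln\frac{\mu^2}{m_{j0}^2}\Big]\Big\}.\;} \tag{17}
$$

Equation (15) gives $\sum_jN_j(m_j^2-m_{j0}^2)=2g_\Delta^2\chi$. The cutoff therefore cancels against Eq. (14) for every $m/T$, which checks the hard and soft calculations against each other.

Equation (17) retains full quantum statistics. For explicit estimates, we now pass to Maxwell–Boltzmann statistics and bound the effect of doing so in Sec. V. The energy integral in Eq. (10) becomes $e^{-E_0/T}$ for the decay, $e^{-\kappa-E_0/T}$ for the inverse decay, and $2e^{-\kappa}{\rm E}_1(bu)$ for the scattering. The last follows by using $(q_0+q)/2$ as the integration variable. Thus

$$
\hat\eta_{\rm Y}=\frac{\lambda_\Delta^2\kappa}{32\pi^3}\Big[I_{\rm dec}+e^{-\kappa}(I_{\rm inv}+I_{\rm sc})\Big], \tag{18}
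$$

with

$$
\begin{aligned}
I_{\rm dec}&=b^2\int_0^1du\,|F(u)|\,e^{-bu-\kappa/u},\qquad 
I_{\rm sc}=2b^2\int_1^\infty du\,F(u)\,{\rm E}_1(bu),\\
I_{\rm inv}&=\frac{x^2{\rm K}_2(x)}{2}+\frac{3x^3{\rm K}_1(x)}{4\kappa}+\frac{x^4{\rm K}_0(x)}{2\kappa^2}+\frac{x^5{\rm K}_1(x)}{8\kappa^3}.
\end{aligned} \tag{19}
$$

Here, ${\rm E}_1$ is the exponential integral, and we used $\int_0^\infty du\,u^{n-1}e^{-bu-\kappa/u}=2(2\kappa/x)^n{\rm K}_n(x)$.

For annihilation, we integrate over $z$ at fixed $D$. For the Compton channel, we set $\sigma=m^2u$ and integrate over $\mu^2/\sigma<z<u/(1+u)$. We write the sum over $j$ in Eq. (17) as $2g_\Delta^2\chi[\ln(\mu^2/\bar m^2)-1]$, which defines a scale $\bar m$ close to the gluon Debye mass. This gives

$$
\hat\eta_{\rm G}=\frac{g_\Delta^2\kappa e^{-\kappa}b^2}{8\pi^3}\Big[\int_1^\infty du\,F(u)\,e^{-2bu}{\rm K}_0(2bu)+\int_0^\infty du\,J(u)\,e^{-bu-\kappa/u}\Big], \tag{20}
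$$

$$
J(u)=u\ln\frac{u^2m^2}{(1+u)\bar m^2}-2u-2-\frac4u+\frac{4(1+u)}{u^2}\ln(1+u). \tag{21}
$$

For $x\to0$, the decay contribution vanishes as $x^4$, whereas

$$
\hat\eta_{\rm Y}\to\frac{\lambda_\Delta^2\kappa e^{-\kappa}}{16\pi^3},\qquad 
\hat\eta_{\rm G}\to\frac{g_\Delta^2\kappa e^{-\kappa}}{8\pi^3}\Big(\ln\frac{4\omega T}{\bar m^2}-\gamma_{\rm E}-\frac{11}{12}\Big). \tag{22}
$$

## V. Gravitational Wave Spectrum

We assume equilibrium and radiation domination below $T_{\rm reh}$, and keep $g_*=106.75$ as in Ref. [7]. Integrating Eq. (9) then gives [11]

$$
\Omega_{\rm GW}h^2=2.72\times10^{-8}\,\kappa^3\int_0^{T_{\rm reh}}\frac{dT}{M_{\rm Pl}}\,\hat\eta,\qquad \kappa=\frac{f}{18.9~{\rm GHz}} . \tag{23}
$$

With $x_{\rm r}=m/T_{\rm reh}$, the Yukawa part is

$$
\Omega_{\rm Y}h^2=2.72\times10^{-8}\,\frac{\lambda_\Delta^2}{32\pi^3}\frac{m}{M_{\rm Pl}}\,\mathcal S,\qquad 
\mathcal S=\kappa^4\int_{x_{\rm r}}^\infty\frac{dx}{x^2}\Big[I_{\rm dec}+e^{-\kappa}(I_{\rm inv}+I_{\rm sc})\Big]. \tag{24}
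$$

The prescription of Ref. [7] multiplies Eq. (6) by the total density, whose equilibrium value is $n=3m^2T\,{\rm K}_2(x)/\pi^2$. It replaces $\mathcal S$ by

$$
\mathcal S_0=\frac\kappa8\int_{\max(x_{\rm r},2\kappa)}^\infty dx\,{\rm K}_2(x)\,(x-2\kappa)(x^2-2\kappa x+2\kappa^2). \tag{25}
$$

For $x_{\rm r}\lesssim1.5$, its maximum is $0.20$ at $\kappa\simeq0.6$, or $f\simeq11$ GHz, in agreement with the peak position found there. The ratio $\mathcal S/\mathcal S_0$ is independent of the couplings.

For small $x_{\rm r}$, Eq. (24) can be integrated analytically. The inverse decay requires only moments of Bessel functions. For the other channels, we use

$$
\int_0^\infty\frac{dx}{x^2}\,b^2\,\big\{e^{-bu},\ {\rm E}_1(bu)\big\}=\sqrt{\frac{\pi}{\kappa u^3}}\,\Big\{\frac18,\ \frac1{12}\Big\}.
$$

In $I_{\rm sc}$, we first extend the term of $F$ linear in $u$ down to $u=0$, which contributes the constant 1. The remainder involves $\int_1^\infty(F-u)u^{-3/2}du-\int_0^1u^{-1/2}du=-92/15$. Finally, we remove the interval $x<x_{\rm r}$ using $I_{\rm inv}+I_{\rm sc}=2-(\kappa+3)x^2/(4\kappa)+\mathcal O(x^4\ln^2x)$. At fixed $\kappa$, the result is

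$$
\begin{aligned}
\mathcal S={}&\kappa^4e^{-\kappa}\Big[\frac2{x_{\rm r}}+\frac\pi8\Big(\frac3{2\kappa^3}+\frac2{\kappa^2}+\frac3\kappa-2\Big)-\frac{46}{45}\sqrt{\frac\pi\kappa}+\frac{\kappa+3}{4\kappa}\,x_{\rm r}\Big]\\
&+\frac{\pi\kappa}8\Big(\frac32-2\kappa+3\kappa^2+2\kappa^3\Big){\rm erfc}\sqrt\kappa+\frac{\sqrt{\pi\kappa^3}}8(3-2\kappa-2\kappa^2)e^{-\kappa}+\mathcal O(x_{\rm r}^3\ln^2x_{\rm r}).
\end{aligned} \tag{26}
$$

The second line is the decay. The term $2/x_{\rm r}$ is the Boltzmann form of the massless result [10,11], and the other terms describe the mass threshold. For $T_{\rm reh}\gg m$, the peak lies at $\kappa=4$, or 76 GHz. Its height is proportional to $T_{\rm reh}$ and independent of $m$, whereas the decay-only peak is proportional to $m$.

For $x_{\rm r}\sim1$, we keep $I_{\rm inv}$ exactly and remove the interval $x<x_{\rm r}$ from the scattering term using

$$
I_{\rm sc}=1-6b+b^2\Big(4\ell^2+\ell+\frac{19}2+\frac{2\pi^2}3\Big)-b^3\Big(4\ell+\frac{41}3\Big)+\dots,\qquad \ell=-\ln b-\gamma_{\rm E}. \tag{27}
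$$

This series follows by integrating Eq. (19) by parts. At $\kappa=4$, the inverse decay, scattering, and decay contribute $1.68$, $0.90$, and $0.04$ to $\mathcal S$ for $x_{\rm r}=1.42$. For $x_{\rm r}=1.15$, they contribute $2.38$, $1.42$, and $0.04$.

The enhancement survives Pauli blocking. In Eq. (11), $L$ is the mean of the concave, increasing function $\tanh(E_1/2T)$ over an interval centered at $q_0/2$. For the inverse decay, $q\le q_0$ and $q_0\ge\omega$, so $L$ is at least the mean over $[0,\omega]$. The Bose factors exceed their Boltzmann values, and the other Yukawa channels are positive. With full quantum statistics, we therefore have

$$
\hat\eta_{\rm Y}\ \ge\ \frac2\kappa\ln\Big(\cosh\frac\kappa2\Big)\,\frac{\lambda_\Delta^2\kappa e^{-\kappa}}{32\pi^3}\,I_{\rm inv}. \tag{28}
$$

The first factor equals $0.66$ at $\kappa=4$. Table I collects the values of these formulas.

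**Table I.** Decay-only peak from Eq. (25), compared with the Yukawa spectrum at 76 GHz. The last column is the lower bound on their ratio implied by Eq. (28).

| | $T_{\rm reh}$ (GeV) | $x_{\rm r}$ | Decay-only peak | $\Omega_{\rm Y}h^2$ | Ratio | Lower bound |
|---|---|---|---|---|---|---|
| BP1 | $10^{15}$ | 0.0115 | $1.0\times10^{-16}$ | $4.2\times10^{-13}$ | $4.1\times10^3$ | $1.3\times10^3$ |
| BP2 | $10^{15}$ | 0.141 | $3.0\times10^{-15}$ | $9.2\times10^{-13}$ | $3.1\times10^2$ | $1.0\times10^2$ |
| BP3 | $10^{15}$ | 1.42 | $1.5\times10^{-14}$ | $2.1\times10^{-13}$ | 13 | 5.6 |
| BP1 | $10^{13}$ | 1.15 | $1.0\times10^{-16}$ | $2.0\times10^{-15}$ | 19 | 7.9 |

The gauge channels are not included in the table. For $x\ll1$, $\kappa=4$, and $g_3^2\simeq0.3$, Eq. (22) gives $\hat\eta_{\rm G}/\hat\eta_{\rm Y}\simeq4.5/\lambda_\Delta^2$, which roughly doubles the first row. We claim no comparable gain for $x_{\rm r}\gg1$, as for BP2 with $T_{\rm reh}=10^{13}$ GeV.

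These numbers have two limitations. First, Ref. [7] finds that equilibrium is reached shortly after reheating. If it is delayed, $T_{\rm reh}$ should be replaced by the equilibration temperature, and the first two rows decrease almost in proportion. Second, the gluon Debye mass is about $0.8\,T$, so higher-order corrections may be appreciable, as they may be for the SM rate.

The leptoquark signal also lies on top of a larger SM background. For $x\ll1$, the leptoquarks raise the leading-logarithmic coefficient $\sum_jN_jm_j^2$, summed over all three gauge groups, by about 6%. Their six degrees of freedom meanwhile lower the total peak, which scales as $g_*^{-11/6}$ [11], by about 10%. A prediction of the net imprint must therefore combine Eq. (17) with the temperature dependence of $g_*$, through Eq. (2.19) of Ref. [11].

## VI. Low-Frequency Sum Rule

The band of 20–100 MHz corresponds to $\kappa\simeq(1\text{–}5)\times10^{-3}$. There, successive collisions cannot be assumed to radiate independently. When $\omega$ is far below the inverse duration of a collision, the weak-coupling description is the linearized Boltzmann equation [21]. We work within this description and make no approximation to its collision term.

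For all species together, write $\delta n=n(1\pm n)\varphi$ and define

$$
(\varphi_1,\varphi_2)=\frac1T\sum\int\!\frac{d^3p}{(2\pi)^3}\,n(1\pm n)\,\varphi_1^*\varphi_2 .
$$

A mode with wave number $\omega$ along $z$ obeys $(\partial_t+i\omega v_z+C)\varphi=0$, where $\mathbf v=\mathbf p/E$. The operator $C$ contains all gain and loss terms of scatterings, decays, and inverse decays. By detailed balance, it is symmetric and nonnegative, and its zero modes are the conserved charges, energy, and momentum [21].

The emissivity is $1/(2T^4)$ times the Fourier transform of $\langle T_{xy}T_{xy}\rangle$ on the light cone [9,10]. Equal-time occupation fluctuations have variance $n(1\pm n)$ and relax according to the linearized equation. For $t>0$, the correlator is thus $T\,(S,e^{-(C+i\omega v_z)t}S)$, with $S=p_xp_y/E$. It follows that

$$
\eta(\omega)\equiv T^3\hat\eta={\rm Re}\,\big(S,(C-i\omega W)^{-1}S\big),\qquad W=1-v_z . \tag{29}
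$$

The operators $C$ and $W$ do not commute. However, $W$ is positive almost everywhere, because the wave travels at the speed of light. We can therefore define $B=W^{-1/2}CW^{-1/2}$, as a nonnegative self-adjoint operator, through its quadratic form. Equation (29) is then the real part of the expectation value of $(B-i\omega)^{-1}$ in the vector $W^{-1/2}S$. The spectral theorem gives

$$
\eta(\omega)=\int_0^\infty d\varrho(\gamma)\,\frac{\gamma}{\gamma^2+\omega^2},\qquad d\varrho\ge0 . \tag{30}
$$

There is no weight at $\gamma=0$. A zero mode of $B$ has the form $W^{1/2}\varphi_0$ with $C\varphi_0=0$, and its overlap $(\varphi_0,S)$ vanishes by rotational symmetry.

The total weight does not involve $C$. Using $d^3p/E=dp^-d^2p_\perp/p^-$ and $\partial E/\partial p_x=p_x/p^-$ at fixed $p^-$, we integrate by parts:

$$
\int d\varrho=(S,W^{-1}S)=-\sum\int\!\frac{dp^-d^2p_\perp}{(2\pi)^3p^-}\,p_y^2\,p_x\frac{\partial n}{\partial p_x}=\sum\int\!\frac{d^3p}{(2\pi)^3}\frac{p_y^2}{E}\,n=P .
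$$

This is the pressure, for any masses and statistics. Each Lorentzian in Eq. (30) has area $\pi/2$ on $\omega>0$ and is at most $1/(2\omega)$. Consequently,

$$
\boxed{\;\int_0^\infty d\omega\,\eta(\omega)=\frac{\pi P}{2},\qquad \eta(\omega)\le\frac{P}{2\omega}.\;} \tag{31}
$$

The integral refers to the kinetic emissivity (29). The hard emission of Sec. IV corrects it only at higher order in the couplings. At zero spatial momentum, the area of the shear transport peak is known to be independent of the interactions [22], and Eq. (31) is its counterpart on the light cone.

The bound cannot be improved without further information on $C$, since it is attained at a given $\omega$ when $C$ acts as $\omega W$ on the helicity-two sector. Per relativistic bosonic degree of freedom, it is $\sqrt{10}/4\simeq0.79$ times the maximum of Eq. (26) of Ref. [13]. It also includes the gain terms, corresponding to the vertex corrections omitted there.

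Equation (30) clarifies the status of the vacuum formula. The function $\eta$ decreases monotonically from the shear viscosity $\eta(0)$, while $\omega^2\eta$ increases toward $(S/W,\,C\,S/W)$. Since $S/W=\omega\,p_xp_y/(p\cdot k)$ is Weinberg's soft factor, this limit is the sum over independent collisions. That sum always overestimates the soft emission.

As a check, consider a decay at rest with azimuth $\phi$. It changes the sum of $S/W$ over the particles by $m\sin\phi\cos\phi$, whose mean square is $m^2/8$. Decays and inverse decays therefore contribute $n\Gamma_\Delta m^2/(8T)$ to the limit of $\omega^2\eta$. This equals the soft, nonrelativistic limit of Eq. (18).

The decay-only prescription keeps half of this value, $\eta_0=n\Gamma_\Delta m^2/(16T\omega^2)$, at all low frequencies. It exceeds the bound for the entire plasma when

$$
\kappa<\frac{\lambda_\Delta^2\,x^5{\rm K}_2(x)}{128\pi^3\,P/T^4}. \tag{32}
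$$

Near $x=4$, we have $x^5{\rm K}_2\simeq17.8$ and $P/T^4\simeq11.7$. The violation then occurs below 29, 69, and 36 MHz for BP1, BP2, and BP3, respectively. Thus Eq. (6) cannot be used throughout the cavity band.

Inserting Eq. (31) into Eq. (23) bounds the combined thermal emission of the SM and the leptoquarks:

$$
\Omega_{\rm GW}h^2\le1.8\times10^{-13}\,\frac{T_{\rm reh}}{10^{15}~{\rm GeV}}\Big(\frac f{\rm GHz}\Big)^2,\qquad 
h_{\rm c}\le h_*\equiv5.4\times10^{-34}\sqrt{\frac{T_{\rm reh}}{10^{15}~{\rm GeV}}}\,. \tag{33}
$$

Here, $h_{\rm c}=1.26\times10^{-18}({\rm Hz}/f)\sqrt{\Omega_{\rm GW}h^2}$ is the characteristic strain. The bound applies to emission inside the horizon, $f\gg27~{\rm MHz}\times T/(10^{15}~{\rm GeV})$. This covers the whole cavity band for $T_{\rm reh}=10^{13}$ GeV. For $10^{15}$ GeV, it leaves out the earliest emission in that band.

When the relaxation rates in Eq. (30) are large compared with $H$, the sum rule further gives

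$$
\int d\ln f\;h_{\rm c}^2=\pi h_*^2 . \tag{34}
$$

The leptoquark couplings determine the frequencies at which the soft strain power appears, but at leading order they do not change its total.

## VII. Conclusions

We have derived the complete leading-order graviton emission rate of thermal scalar leptoquarks for arbitrary $m/T$. All five channels are governed by one rational function, and the infrared divergence of the Compton channel cancels against the mass-dependent screening term. The result carries over to other massive scalars with gauge couplings and Yukawa couplings to massless fermions, after changing the group factors.

For the SU(5) benchmarks with $m\lesssim T_{\rm reh}$, decay bremsstrahlung is a small part of the leptoquark emission near the thermal peak. The Yukawa channels at 76 GHz exceed the decay-only maximum by factors of 13 to $4\times10^3$ in the Boltzmann approximation. With quantum statistics, the corresponding lower bounds range from 5.6 to $1.3\times10^3$.

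At low frequencies, the kinetic emissivity is a positive superposition of Lorentzians whose total weight is the pressure. This bounds the equilibrium signal available to resonant cavities independently of the couplings. Identifying leptoquarks would therefore require resolving their effect on the shape of the thermal background, for which Eq. (17) supplies the rate in the microwave range.
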